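# Branchwidth in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the branchwidth of an $n$-vertex graph can be computed deterministically in time $2^{o(n)}$. The best previous bound was $O(3.293^n)$. For arbitrary hypergraphs we improve the bound from $O^*(4^n)$ to $O^*(2.52^n)$.

## 1. Introduction

Let $G=(V,E)$ be a graph or hypergraph with $n$ vertices, none of them isolated. For $F\subseteq E$, let $V(F)$ be the union of the edges in $F$, and let $\operatorname{int}F$ be the set of vertices all of whose edges lie in $F$. Put $\partial F=V(F)\setminus\operatorname{int}F$.

A *tree on $F$* is a rooted full binary tree whose leaves are the members of $F$. We identify each node with the set of leaves below it. The *restriction* of the tree to $F'\subseteq F$ has as nodes the nonempty intersections of nodes with $F'$. The branchwidth $\operatorname{bw}(G)$ is the least $k$ such that some tree on $E$ has $|\partial F|\le k$ at every node $F$ [RS].

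**Previous results.** Oum [O] computes branchwidth in time $O^*(2^{|E|})$, where $O^*$ hides factors polynomial in the input size. Fomin, Mazoit and Todinca [FMT] obtained $O^*((2\sqrt3)^n)$ for graphs. Kaneda, Kobayashi and Tamaki [KKT] obtained $O(3.293^n)$ for graphs and $O^*(4^n)$ for hypergraphs. To my knowledge, these last two are the best known bounds in terms of $n$.

In October 2026, preprints of OpenAI [OAI] and Anthropic [Ant] gave $2^{o(n)}$-time algorithms for 3-SAT. Subexponential algorithms followed for Set Cover with bounded set size [CMZ, KKN] and for Hamiltonicity [KKN]. These results do not apply directly to branchwidth. The natural encoding of a decomposition takes $\Omega(n\log n)$ bits, whereas the SAT algorithms save a factor of only about $\sqrt{\log n}$ in the exponent.

**New results.**

**Theorem 1.** For every $\varepsilon>0$, the branchwidth of an $n$-vertex graph can be computed deterministically in time $O(2^{\varepsilon n})$.

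**Theorem 2.** For every $\varepsilon>0$, the branchwidth of an $n$-vertex hypergraph can be computed deterministically in time $O^*(2^{(4/3+\varepsilon)n})$. In particular, it can be computed in time $O^*(2.52^n)$.

The algorithms are uniform in $\varepsilon$. Running those of Theorem 1 in parallel for $\varepsilon=1,\frac12,\dots,\frac1n$ therefore gives a single $2^{o(n)}$-time algorithm. The constants are enormous, and I make no practical claim.

**Outline.** Section 2 solves 3-SAT with additional constraints given by exponentially large truth tables. Section 3 handles small widths and proves Theorem 2. Section 4 shows that a decomposition of width $\Omega(n)$ consists essentially of a bounded number of paths.

We cut each path into $O(r)$ pieces, for a large constant $r$, and check the short pieces by tables. Naming the pieces naively takes $\log r$ bits per vertex, which is too much. Section 5 shows that the tables need only $O(\log\log r)$ bits per vertex. Section 6 assembles the algorithm.

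**Credit.** Lemma 3 is a form of the interpolation method of [OAI], and I claim no novelty for it. I give a full proof, worked out from the outline in [CMZ, §2.3], so nothing here is conditional on those preprints. Its truncation step is in the spirit of Alman and Williams [AW]. Section 3 adapts the blocks and the balanced root of [KKT]. The sampling argument in Section 5 is in the style of Clarkson [C].

Besides standard probability inequalities, the two theorems use the following published results.

* **Sparsification [IPZ].** For each $\eta>0$, a 3-CNF on $\nu$ variables can be rewritten in time $O^*(2^{\eta\nu})$ as an equivalent disjunction of at most $2^{\eta\nu}$ 3-CNFs on the same variables, each with $O_\eta(\nu)$ clauses.
* **Connected sets [FV].** An $n$-vertex graph has at most $n\binom{b+c}{b}$ connected vertex sets $C$ with $|C|=c$ and $|N(C)|=b$.

Here $N(\cdot)$ and $N[\cdot]$ are the open and closed neighbourhoods. Logarithms are binary, $H$ is the binary entropy function, and $[P]$ is the indicator of a statement $P$. Instances below any fixed size are solved by brute force.

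## 2. Satisfiability with large tables

**Lemma 3.** There are absolute constants $Q_0,c_0$ such that the following holds for every fixed integer $Q\ge Q_0$. Let $\Gamma$ be a bipartite multigraph with at most $N$ edges and maximum degree at most $N/Q^{5Q}$. Give each edge $e$ a Boolean variable $x_e$, owned by its left end, and a Boolean variable $y_e$, owned by its right end. In time $O(2^{c_0N/Q^{1/4}})$ one can compute an identity
$$[x=y]=\sum_\sigma\prod_{g=1}^Q f_{\sigma,g}.$$
Each term $\sigma$ comes with a partition of the nodes into $Q$ groups, each owning at most $4N/Q$ variables. The function $f_{\sigma,g}$ depends only on the variables owned by group $g$. It is given as a table of rationals of polynomial bit length.

*Proof.* Let $\Omega=\{1,\dots,Q\}^Q$ and $K=|\Omega|$.

*Step 1: layout.* On each side, greedily merge the nodes into at most $2K^5+1$ clusters of degree at most $N/K^5$. Give each cluster an independent uniform word in $\Omega$.

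For $a,b\in\Omega$, consider the number of edges with left word $a$ and right word $b$. Its mean is at most $N/K^2$. Edges with no common cluster are independent, so its variance is at most $N\cdot(2N/K^5)\cdot K^{-2}$. By Chebyshev's inequality it exceeds $2N/K^2$ with probability at most $2/K^3$. Hence some assignment of words gives every pair $(a,b)$ at most $\ell=\lfloor 2N/K^2\rfloor$ edges. We find one by trying all of the constantly many assignments.

Pad each pair to exactly $\ell$ edges. The padding variables are set to $0$ at the end. There are now $W=K^2\ell\le2N$ edges. Name the variables of the $i$th edge of the pair $(a,b)$ as $x_{a,b,i}$ and $y_{b,a,i}$, so that the first index is always the owner's word. The condition to express becomes $y=Sx$, where the permutation matrix $S$ exchanges the first two indices.

For $1\le t\le Q$, the *$t$th partition* groups the nodes by the $t$th letter of their word. Each group owns $2W/Q\le 4N/Q$ variables.

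*Step 2: a low-degree deformation of $S$.* Consider the space with basis $e_{\alpha\beta}$, $1\le\alpha,\beta\le Q$. Let $Re_{\alpha\beta}=e_{\beta\alpha}$ if $\alpha<\beta$, and $Re_{\alpha\beta}=0$ otherwise. Let $\Sigma$ be diagonal, with entry $-1$ if $\alpha<\beta$ and $1$ otherwise. A $2\times2$ calculation gives
$$\Sigma(I+R)(I-R^{\mathsf T})(I+R)\,e_{\alpha\beta}=e_{\beta\alpha}\qquad\text{for all }\alpha,\beta.$$
Define matrices indexed by $\Omega\times\Omega$:
$$L_+(z)=\bigotimes_{t=1}^Q\bigl(I+(1-z/t)R\bigr),\qquad L_-(z)=\bigotimes_{t=1}^Q\bigl(I-(1-z/t)R^{\mathsf T}\bigr).$$
We let all such matrices act separately for each value of the third index $i$. Then $S=\Sigma^{\otimes Q}L_+(0)L_-(0)L_+(0)$.

The *level* of $(a,b)$ is $|\{t:a_t>b_t\}|$. A nonzero entry of $L_\pm(z)$ has degree equal to the absolute difference between the levels of its row and column. Let $\Pi$ be the diagonal projection onto the pairs whose level is within $Q^{2/3}$ of the mean. By Hoeffding's inequality, $\Pi$ kills at most a fraction $\tau=2e^{-2Q^{1/3}}$ of the coordinates. Put
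$$B(z)=\Sigma^{\otimes Q}\,\Pi L_+(z)\Pi L_-(z)\Pi L_+(z)\Pi,\qquad \Lambda=S-B(0),\qquad M(z)=B(z)+\Lambda .$$
These matrices have three properties.

1. $M(0)=S$, and $M(z)$ has degree at most $6Q^{2/3}$.
2. For $1\le t\le Q$, the matrix $B(t)$ is block diagonal with respect to the $t$th partition. Indeed, the $t$th tensor factor of $L_\pm(t)$ is the identity, and $\Pi$ and $\Sigma$ are diagonal.
3. For Boolean $x$, the vector $\Lambda x$ lies in an explicit set $\mathcal V$ of at most $(5K^6)^{4\tau W}$ vectors.

To see property 3, note that removing one of the four copies of $\Pi$ changes the product by a matrix of rank at most $\tau W$. So $\Lambda$ has rank at most $4\tau W$. Each row of $\Lambda$ has at most $K^2$ nonzero entries, all integers of absolute value at most $K^4+1$. Thus $\Lambda x$ is determined by its entries on a row basis, and each of these takes at most $5K^6$ values.

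*Step 3: interpolation.* For Boolean $x,y$, and with $u$ ranging over the $W$ coordinates, let
$$P(z)=\prod_u\bigl(1-y_u+(2y_u-1)(M(z)x)_u\bigr).$$
Then $P(0)=[y=Sx]$ and $\deg P\le6Q^{2/3}W$. Put $q=\lfloor6W/Q^{1/3}\rfloor$, so that $Q(q+1)>\deg P$. By Hermite interpolation, $P(0)$ is a rational linear combination of the coefficients of $\theta^0,\dots,\theta^q$ in the polynomials $P(t+\theta)$, $1\le t\le Q$. The multipliers do not depend on $x$ or $y$.

Fix $t$ and use the $t$th partition. Let $x^g$ be $x$ with all coordinates outside group $g$ set to zero. Multiply $P(t+\theta)$ by
$$1=\sum_{v_1,\dots,v_Q\in\mathcal V}\ \prod_g[\Lambda x^g=v_g].$$
Within one summand we may replace $\Lambda x$ by the constant $v=\sum_g v_g$. By property 2,
$$\gamma_u=1-y_u+(2y_u-1)(B(t)x+v)_u$$
depends only on variables in the group of $u$. Write $M(t+\theta)=M(t)+\theta M_t(\theta)$. Within the summand, $P(t+\theta)$ is congruent modulo $\theta^{q+1}$ to
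$$\sum_{|J|\le q}\theta^{|J|}\prod_{u\notin J}\gamma_u\prod_{u\in J}(2y_u-1)\prod_{u\in J}(M_t(\theta)x)_u .$$
Expand the last product one factor at a time, using $x_u^2=x_u$. It becomes a combination of monomials $\prod_{u\in J'}x_u$ with $|J'|\le q$ and coefficients in $\mathbb Q[\theta]$.

Thus $P(0)$ is a sum of terms indexed by $(t,v_1,\dots,v_Q,J,J')$. Each term is a rational constant times a product of one function per group. The number of terms is at most
$$Q\,(5K^6)^{4\tau QW}\,2^{2H(6Q^{-1/3})W}\le Q\,2^{N/Q^{1/4}}$$
for large $Q$. The constants and tables can be computed in time polynomial in this bound, in $2^{4N/Q}$ and in $N$. All numbers have polynomial bit length. ∎

We now apply the lemma twice, at two different scales. This makes the exponent independent of the constant $L$ below, which is essential later.

**Theorem 4.** There is an absolute constant $c_1$ such that the following holds for all fixed $Q\ge Q_0$ and $L$. Let $\psi$ be a 3-CNF on at most $LN$ variables. Let $\Phi_1,\Phi_2,\dots$ be Boolean functions, given by truth tables, on pairwise disjoint sets of these variables. Suppose the tables have at most $N$ variables in total and at most $N/Q^{5Q}$ each. Then satisfiability of $\psi\wedge\bigwedge_j\Phi_j$ can be decided in time $O(2^{c_1N/Q^{1/4}})$.

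*Proof.* By sparsification, at the cost of a factor $2^{N/Q}$, we may assume that $\psi$ has $O(N)$ clauses. By adding tautologies, and copies of variables linked by equality clauses, we may assume that each variable occurs at least once and at most a constant number of times.

The variable–clause incidence multigraph then has bounded degree and at most $N_1=L'N$ edges, where $L'$ depends only on $L$ and $Q$. Choose a constant $Q_1\ge Q_0$ with
$$N_1/Q_1^{1/4}\le N/Q\qquad\text{and}\qquad 4N_1/Q_1\le N/Q^{5Q}.$$

For an assignment $\xi$, let $x(\xi)$ give each incidence edge the value of its variable. Then
$$\psi(\xi)=\sum_y[x(\xi)=y]\prod_{\text{clauses }C}[\,y\text{ satisfies }C\,].$$
Substitute the identity of Lemma 3 with parameters $N_1,Q_1$. In each term $\sigma$ and each group $g$, sum out the $y$-variables and the variables that belong to no table. This leaves a rational-valued table $\Psi_{\sigma,g}$ on the table variables of group $g$, of which there are at most $4N_1/Q_1$. The number of solutions is
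$$\sum_\sigma\ \sum_{\text{table variables}}\ \prod_j\Phi_j\prod_g\Psi_{\sigma,g}.$$
So far the time is $2^{O(N/Q)}$, with an absolute constant in the exponent.

Fix $\sigma$. Each table variable occurs in exactly one $\Phi_j$ and exactly one $\Psi_{\sigma,g}$. Regard it as an edge between them. This gives a bipartite multigraph satisfying the hypothesis of Lemma 3 with parameters $N,Q$. Write the inner sum as
$$\sum_{x,y}[x=y]\prod_j\Phi_j(x)\prod_g\Psi_{\sigma,g}(y)$$
and substitute the identity. Each resulting term is a product of $Q$ independent sums, each over at most $4N/Q$ Boolean variables. Evaluate these directly. ∎

With no tables, Theorem 4 gives the result of [OAI, Ant] that 3-SAT is solvable in time $O(2^{\varepsilon n})$ for every $\varepsilon>0$.

## 3. Small widths and hypergraphs

In this section $G$ is a hypergraph. Deleting a vertex that lies in only one edge changes no boundary. We therefore assume that every vertex lies in at least two edges, keeping parallel edges and discarding empty ones. We also assume $|E|\ge3$. Two vertices are adjacent if they share an edge.

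For $C\subseteq V$, let $E_C$ be the set of edges meeting $C$, and put
$$\partial_CF=V(F)\setminus(C\cap\operatorname{int}F).$$
Then $\partial_V=\partial$, $\partial_CE_C=N(C)$, and $\partial_C(F\cup F')\subseteq\partial_CF\cup\partial_CF'$. For $D\subseteq C$ we have $\partial_CF\subseteq\partial_DF$, and also
$$N(D)\cap C\cap\operatorname{int}F=\emptyset\quad\Longrightarrow\quad\partial_D(F\cap E_D)\subseteq\partial_CF.\tag{1}$$
Indeed, under this hypothesis a vertex of $V(F\cap E_D)$ that lies in $C\cap\operatorname{int}F$ must lie in $D$. All its edges then lie in $F\cap E_D$.

Fix $k$. A nonempty connected set $C$ is *good* if some tree on $E_C$ has $|\partial_CF|\le k$ at every node. Call such a tree a *witness*. It is *balanced* if the children $F_1,F_2$ of its root satisfy
$$|C\cap(\operatorname{int}F_1\cup\operatorname{int}F_2)|\le2\,|V\setminus N[C]|.\tag{2}$$
We use the following observation twice.

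$(*)$ Suppose a witness for $C$ is the restriction of a tree whose root has children $F_1,F_2$ satisfying (2). Then the witness is balanced.

If both $F_i$ meet $E_C$, this is immediate. Otherwise $C\subseteq\operatorname{int}F_i$ for some $i$, and (2) bounds $|C|$ itself.

For $A\subseteq C$, the *traces* of $(C,A)$ are the edges in $E_C\setminus E_{C\setminus A}$ and the sets $N(D)$ for the components $D$ of $C\setminus A$. All traces lie in $A\cup N(C)$.

**Lemma 5.** A nonempty connected set $C$ is good if and only if one of the following holds.

* **(R1)** $|N(C)|<k$, and for some one-element set $A\subseteq C$ all components of $C\setminus A$ are good.
* **(R2)** $|N(C)|=k$, and for some nonempty $A\subseteq C$ all components of $C\setminus A$ are good and there are sets $M_1,M_2$ of size at most $k$ such that $A\subseteq M_1\cap M_2$, $M_1\cup M_2=A\cup N(C)$, and each trace lies in $M_1$ or in $M_2$.

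If $C$ has a balanced witness, then $A$ can be chosen so that the components of $C\setminus A$ have balanced witnesses. In case (R2) we then also have $2|C|+k\le4n/3$.

*Proof.* Suppose one of the rules holds. In case (R1) put $M_1=M_2=A\cup N(C)$. The set $E_C$ is partitioned into the sets $E_D$, for the components $D$ of $C\setminus A$, and the remaining single edges. Assign each part to a side $i$ such that $M_i$ contains its trace. Any union of parts on side $i$ has its $\partial_C$-boundary in $M_i$. Combine the witnesses and single edges on each side arbitrarily, and then combine the two sides. This gives a witness for $C$.

Conversely, take a witness whose root has children $F_1,F_2$. Let $A_0=C\cap V(F_1)\cap V(F_2)$. This set is nonempty because $C$ is connected.

If $|N(C)|<k$, let $A$ consist of one vertex of $A_0$.

If $|N(C)|=k$, let $A=A_0$ and
$$M_i=\partial_CF_i=A_0\cup(N(C)\cap V(F_i)).$$
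By connectivity, each component $D$ of $C\setminus A_0$ has $E_D\subseteq F_i$ for some $i$. So every trace lies in some $M_i$.

In both cases each component $D$ of $C\setminus A$ has $|N(D)|\le k$ and $N(D)\cap C\subseteq A_0$. No vertex of $A_0$ is interior to a non-root node. By (1), the restriction of the witness to $E_D$ is a witness for $D$.

If the witness for $C$ is balanced, then (2) also holds with $D$ in place of $C$, so $(*)$ applies. In case (R2) we have $2k\ge|M_1|+|M_2|\ge2|A_0|+k$. Together with (2), this gives $|C|-k/2\le2(n-|C|-k)$, that is, $2|C|+k\le4n/3$. ∎

**Lemma 6.** We have $\operatorname{bw}(G)\le k$ if and only if there is a set $M$ with $|M|\le k$ such that all components of $V\setminus M$ are good. In that case $M$ can be chosen so that all of them have balanced witnesses.

*Proof.* Given $M$, combine the witnesses and the edges inside $M$ arbitrarily. Every new node has its boundary in $M$.

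Conversely, take a tree on $E$ of width at most $k$ and suppress its root. Direct each tree edge towards the side with the larger interior. Break ties so that leaf edges point away from the leaves, whose interiors are empty. Some internal node is a sink. Its three sides $F_1,F_2,F_3$ satisfy $|\operatorname{int}F_i|\le|\operatorname{int}(E\setminus F_i)|$. Number them so that $|\operatorname{int}F_3|$ is largest, and put $M=\partial F_3$.

Each component $D$ of $V\setminus M$ lies in $\operatorname{int}F_3$ or in $\operatorname{int}(F_1\cup F_2)$. By (1) with $C=V$, the tree on that side restricts to a witness for $D$. In the first case $|D|\le|\operatorname{int}(F_1\cup F_2)|\le|V\setminus N[D]|$, so the witness is balanced. In the second case
$$|\operatorname{int}F_1\cup\operatorname{int}F_2|\le2|\operatorname{int}F_3|\le2|V\setminus N[D]|,$$
so $(*)$ applies. ∎

**Corollary 7.** If $k\le\alpha n$ with $\alpha\le1/2$, then $\operatorname{bw}(G)\le k$ can be decided in time $O^*(2^{4H(\alpha)n})$.

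*Proof.* A connected set $C$ is a component of $V\setminus N(C)$. So we can list those with $|N(C)|\le k$ in time $O^*(2^{H(\alpha)n})$. Evaluate Lemma 5 in order of increasing $|C|$, trying all $A,M_1,M_2$ of size at most $k$. Then apply Lemma 6. ∎

**Proof of Theorem 2.** Process the connected sets in order of size. Mark $C$ if (R1) or (R2) holds with "marked" in place of "good", but try (R2) only when $2|C|+k\le4n/3$. By Lemma 5, every marked set is good, and every set with a balanced witness is marked. Lemma 6 then decides whether $\operatorname{bw}(G)\le k$.

Apart from (R2), this takes time $O^*(2^n)$. By [FV], the number of pairs $(C,A)$ tried in (R2) with $|C|=c$ is at most
$$n\binom{c+k}{k}2^c\le n2^{2c+k}\le n2^{4n/3}.$$
Each trace lies in $M_1$ or in $M_2$ exactly when the clause $(u\in M_1)\vee(v\in M_2)$ holds for all $u,v$ in a common trace, including $u=v$. The other conditions on $M_1,M_2$ have circuits of size $O(n)$. So the existence of $M_1,M_2$ is a 3-SAT instance with $O(n)$ variables, which Theorem 4 solves in time $O(2^{\varepsilon n})$. ∎

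## 4. Large widths: few paths

From now on $G$ is a graph without isolated vertices, and $4\le k\le n$.

Each vertex $v$ has two *events*: $v^+$ ("introduce $v$") and $v^-$ ("forget $v$"). Let $U$ be the set of all $m=2n$ events. Draw an arc $u^+\to v^-$ whenever $u\in N[v]$. The *components* of a set of events are the weak components of the digraph it induces. For $X\subseteq U$, put
$$X^+=\{v:v^+\in X\},\qquad X^-=\{v:v^-\in X\},\qquad w(X)=|X^+|-|X^-|.$$

* A *state* is a set $X$ with $w(X)\le k$ that is closed under predecessors, meaning $N[X^-]\subseteq X^+$.
* A state $X$ is a *join* of states $X_1,X_2$ if
$$X^+=X_1^+\cup X_2^+,\qquad X_1^+\cap X_2^-=X_2^+\cap X_1^-=\emptyset,$$
$$X_1^-\cup X_2^-\subseteq X^-\subseteq X_1^-\cup X_2^-\cup(X_1^+\cap X_2^+).$$
* For $Z\subseteq U$, put $D_Z=Z^+\cap Z^-$ and $B_Z=Z^+\cup Z^-\cup N[D_Z]$. Call $Z$ a *move* if $|D_Z|\le k/2$ and $|B_Z\setminus D_Z|\le k$.
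* Write $X\leadsto X'$ if there is an increasing chain of states from $X$ to $X'$ whose successive differences are moves.

A *skeleton* is a rooted full binary tree with states $X_p\leadsto X'_p$ at each node $p$, subject to three conditions. At a leaf, $X_p=\emptyset$. At a node $p$ with children $p_1,p_2$, the state $X_p$ is a join of $X'_{p_1}$ and $X'_{p_2}$. At the root, $X'_p=U$.

**Lemma 8.** If a skeleton exists, then $\operatorname{bw}(G)\le k$. If $\operatorname{bw}(G)\le k$, then there is a skeleton with at most $4n/k$ nodes.

*Proof.* Call an edge set *decomposable* if it is empty or has a tree with $|\partial F|\le k$ at every node $F$. Call a state $X$ *feasible* if every edge set that lies inside $X^+$ and contains all edges meeting $X^-$ is decomposable. States with $|X^+|\le k$ are feasible, and feasibility of $U$ means $\operatorname{bw}(G)\le k$. So the first assertion follows from (a) and (c) below.

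*(a) A join $X$ of feasible states $X_1,X_2$ is feasible.* Let $F$ be an edge set as in the definition of feasibility of $X$. Let $F_1$ consist of its edges inside $X_1^+$, let $F_2$ consist of its remaining edges inside $X_2^+$, and let $F_3$ be the rest. For $i=1,2$, the set $F_i$ contains all edges meeting $X_i^-$, so it is decomposable.

An edge of $F_3$ joins $X_1^+\setminus X_2^+$ to $X_2^+\setminus X_1^+$. If its first end were in $X^-$, that end would be in $X_1^-$, forcing the other end into $X_1^+$. The same applies to the second end. Hence $V(F_3)\subseteq X^+\setminus X^-$, so $F_3$ is decomposable. Both $F_1\cup F_2$ and $F$ contain all edges meeting $X^-$, so their boundaries lie in $X^+\setminus X^-$. Combine $F_1$ with $F_2$, and the result with $F_3$.

*(b) A state with $|X^-|\le k/2$ is feasible.* Split $X^+\setminus X^-$ into sets $M_1,M_2$ of size at most $\lceil k/2\rceil$. Put $X_i^+=X^-\cup M_i$ and $X_i^-=\emptyset$. Then $|X_i^+|\le k$, and $X$ is a join of $X_1$ and $X_2$.

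*(c) If $X\subseteq X'$ are states, $X$ is feasible and $Z=X'\setminus X$ is a move, then $X'$ is feasible.* The state $Y$ with $Y^+=B_Z$ and $Y^-=D_Z$ is feasible by (b). We have $D_Z\cap X^+=\emptyset$. Hence $N[D_Z]\cap X^-=\emptyset$, and so $B_Z\cap X^-=\emptyset$. Also $(X')^+=X^+\cup B_Z$ and $Z^-\setminus D_Z\subseteq X^+\cap B_Z$. Thus $X'$ is a join of $X$ and $Y$.

For the second assertion, take a tree on $E$ of width at most $k$. Each node $F$ gives a state $X_F$ with $X_F^+=V(F)$ and $X_F^-=\operatorname{int}F$. The state of a parent is a join of the states of its children.

Call $F$ *light* if $|\operatorname{int}F|\le k/2$, and *heavy* otherwise. The leaves are light and the root is heavy. If $F$ is light, then $X_F$ is a move. If $F$ has children $F_1,F_2$ with $F_2$ light, then $Z=X_F\setminus X_{F_1}$ is a move, because $D_Z=\operatorname{int}F_2$ and $B_Z\subseteq V(F_2)$.

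The heavy nodes form a rooted subtree. Its leaves have disjoint interiors, so there are fewer than $2n/k$ of them. Each such leaf $F$ has two light children, so $\emptyset\leadsto X_F$. Cut the heavy subtree just below every node with two heavy children. This leaves fewer than $4n/k$ paths, along which all steps are moves. These paths are the nodes of the required skeleton. ∎

A *schedule* of $Y\subseteq U$ is an ordered partition $(Z_1,\dots,Z_h)$ of $Y$ into nonempty moves, with no arc from a later part to an earlier one. Its *profile* is $(w(Z_1),\dots,w(Z_h))$. For states $X\subseteq X'$, we have $X\leadsto X'$ exactly when $X'\setminus X$ has a schedule whose profile has all partial sums at most $k-w(X)$.

**Lemma 9.** Let $X\subseteq X'$ be states. Suppose $X'\setminus X$ is partitioned into sets $Y_i$ with no arcs between different sets. Then $X\leadsto X'$ if and only if the $Y_i$ have schedules whose profiles can be interleaved so that all partial sums are at most $k-w(X)$.

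*Proof.* An interleaving of schedules of the $Y_i$ is a schedule of their union. This proves sufficiency.

For necessity, let $Z$ be a move in a chain from $X$ to $X'$, and let $Z'=Z\cap Y_i$. Suppose $v\in D_Z\cap B_{Z'}$. The events $v^+,v^-$ both lie in $Z$ and are joined by an arc. One of them lies in $Z'$ or has an arc into $Z'$. So both lie in $Z'$, and $v\in D_{Z'}$. It follows that $B_{Z'}\setminus D_{Z'}\subseteq B_Z\setminus D_Z$, and hence $Z'$ is a move.

Replace each move $Z$ by its nonempty parts $Z\cap Y_i$, in order of increasing weight. Within $Z$ the running weight is then a convex sequence, so it is largest at one of the two ends. The refined schedule is the required interleaving. ∎

## 5. Short descriptions of the pieces

Fix a large integer $r$, and assume that $m$ is large in terms of $r$. Put
$$d=\lceil\log r\rceil^2,\qquad \Delta=d^2,\qquad \beta=\lceil1+2\log(\Delta+2)\rceil=O(\log\log r).$$
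A *labelling* is a map $\lambda:U\to\{0,\dots,2r+1\}$ with $\lambda(x)\le\lambda(y)$ for each arc $x\to y$. Write $U_j=\lambda^{-1}(j)$.

A *template* specifies, for each $1\le j\le 2r$, a set $K_j\subseteq U$ and lists $\mathcal L_{j,1},\dots,\mathcal L_{j,q_j}$ and $\mathcal T_j$. The list members are subsets of $U$ of size at most $r$, and we require
$$1\le|\mathcal L_{j,i}|\le2^{\beta r},\qquad|\mathcal T_j|\le2^{\beta r}m,\qquad q_j\le \frac{5m}{r^{3/2}},\qquad\sum_jq_j\le\frac{7m}{r}.\tag{3}$$
The template *captures* $\lambda$ if, for each $1\le j\le 2r$ with $|U_j|\le m/r$, there is a set
$$A_j=K_j\cup Y_1\cup\dots\cup Y_{q_j},\qquad Y_i\in\mathcal L_{j,i},\tag{4}$$
such that $A_j$ is a union of components of $U_j$ and all other components of $U_j$ belong to $\mathcal T_j$.

**Lemma 10.** In time $O^*(2^{O(m/\log r)})$, with an absolute constant in the exponent, one can list templates such that every labelling is captured by one of them.

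*Proof.* We construct a template that captures a given $\lambda$, and then show that it has a short description.

*Step 1: a sample.* For $R\subseteq U$, define
$$\mathrm{lo}(y)=\max\bigl(\{0\}\cup\{\lambda(x):x\in R,\ x=y\text{ or }x\to y\}\bigr),$$
$$\mathrm{hi}(y)=\min\bigl(\{2r+1\}\cup\{\lambda(x):x\in R,\ x=y\text{ or }y\to x\}\bigr).$$
Then $\mathrm{lo}\le\lambda\le\mathrm{hi}$. Put
$$P_j=\{y:\mathrm{lo}(y)=j\text{ or }\mathrm{hi}(y)=j\},$$
$$\mathrm{Out}_j(x)=\{y:x\to y,\ \mathrm{lo}(y)<j\}\cup\{y:y\to x,\ \mathrm{hi}(y)>j\}.$$
These sets depend only on $R$ and $\lambda|_R$, and $\sum_j|P_j|\le2m$. Moreover,
$$x,y\in U_j\text{ adjacent and }y\notin P_j\quad\Longrightarrow\quad y\in\mathrm{Out}_j(x),\tag{5}$$
because in this case $\mathrm{lo}(y)<j<\mathrm{hi}(y)$.

We claim that some $R$ with $|R|\le4m/d$ has the following two properties.

* (i) $|\mathrm{Out}_{\lambda(x)}(x)|\le\Delta$ for all $x$.
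* (ii) For all $j$, every component of $U_j$ with more than $r$ events meets $P_j$.

First put each event into $R$ independently with probability $1/d$. Fix $y$, and list its in-neighbours in order of decreasing label. If the $i$th has label greater than $\mathrm{lo}(y)$, then none of the first $i$ was sampled. So the expected number of in-neighbours with label greater than $\mathrm{lo}(y)$ is at most $\sum_{i\ge1}(1-1/d)^i\le d$. The symmetric bound holds for out-neighbours and $\mathrm{hi}(y)$. Therefore
$$\mathbb E\sum_x|\mathrm{Out}_{\lambda(x)}(x)|\le2dm,$$
and the expected number of events violating (i) is at most $2m/d$.

Fix an outcome in which the sample and the violating events together number at most $3m/d$. Add the violating events to $R$. Also add one event from each component, of each $U_j$, that has more than $r$ events. There are at most $m/r\le m/d$ such components.

Enlarging $R$ only shrinks the sets $\mathrm{Out}_j(x)$. Every $x\in R$ has $\mathrm{Out}_{\lambda(x)}(x)=\emptyset$ and $x\in P_{\lambda(x)}$. This proves the claim.

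*Step 2: the lists.* Define a digraph $\Gamma_j$ on $U$ as follows. It has arcs from $x$ to all of $\mathrm{Out}_j(x)$ whenever $|\mathrm{Out}_j(x)|\le\Delta$. It also has a directed path through $P_j$, in a fixed order. Its out-degrees are at most $\Delta+1$.

Let $\mathcal L_j(x)$ consist of all sets of events contained in some out-tree of $\Gamma_j$ with root $x$ and at most $r$ vertices. A depth-first traversal describes such a tree by $2r$ symbols. Each symbol is either one of $\Delta+1$ arc numbers or "return", which also serves as padding. Hence
$$|\mathcal L_j(x)|\le2^r(\Delta+2)^{2r}\le2^{\beta r}.$$
Put $\mathcal T_j=\bigcup_x\mathcal L_j(x)$. By (i), (ii) and (5), every component of $U_j$ that avoids $P_j$ belongs to $\mathcal T_j$.

By default put $K_j=\emptyset$ and $q_j=0$. For each $1\le j\le2r$ with $|U_j|\le m/r$ and $P_j\ne\emptyset$, we distinguish two cases.

If $|P_j|>m/\sqrt r$, put $K_j=A_j=U_j$. There are at most $2\sqrt r$ such indices, so $\sum_j|K_j|\le2m/\sqrt r$.

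Otherwise, let $A_j$ be the union of the components of $U_j$ that meet $P_j$. By (i) and (5), a shortest path from $P_j$ to an event within such a component is a directed path in $\Gamma_j$. So $A_j\cup P_j$ is the vertex set of an out-tree of $\Gamma_j$, rooted at the first element of $P_j$.

The depth-first walk of this tree has fewer than $2|A_j\cup P_j|$ entries. Cut it into
$$q_j\le2|A_j\cup P_j|/r+1$$
runs of at most $r$ entries. The $i$th run visits a subtree with some root $x_{j,i}$. Put $\mathcal L_{j,i}=\mathcal L_j(x_{j,i})$. Intersecting the runs with $A_j$ gives (4). The bounds on the $q_j$ in (3) follow from $|A_j\cup P_j|\le2m/\sqrt r$ and $\sum_j|A_j\cup P_j|\le3m$.

*Step 3: counting.* The template is determined by three multisets of (label, event) pairs: the labelled sample, the sets $K_j$, and the roots $x_{j,i}$. For large $r$, each has at most $4m/d$ members. There are $(2r+2)m$ possible pairs, so the number of choices is
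$$2^{O((m/d)\log(rd))}=2^{O(m/\log r)}.$$
Enumerate all choices, build the lists in polynomial time, and keep the templates that satisfy (3). ∎

## 6. Proof of Theorem 1

Fix $\varepsilon>0$, and choose $0<\alpha<1/2$ with $4H(\alpha)<\varepsilon$. We decide whether $\operatorname{bw}(G)\le k$ for each $k\le n$. Corollary 7 handles $k\le\alpha n$. For $k>\alpha n$, Lemma 8 reduces the question to the existence of a skeleton with at most $s=\lceil4/\alpha\rceil$ nodes. The constant $r$ will be chosen last.

**Cutting into blocks.** Consider a chain of moves from $X_p$ to $X'_p$. Group the moves into as few consecutive blocks as possible, so that each block is a single move or is *short*, meaning that it has at most $m/r$ events. Any two consecutive blocks have more than $m/r$ events together, so there are at most $2r$ blocks. After padding with empty blocks we obtain states
$$X_p=X_{p,0}\subseteq X_{p,1}\subseteq\dots\subseteq X_{p,2r}=X'_p .$$
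Label each event by the first $j$ for which it lies in $X_{p,j}$, and by $2r+1$ if there is none. This is a labelling, and its classes $U_1,\dots,U_{2r}$ are the blocks.

**Enumeration.** Enumerate the shape of the skeleton. For each of its nodes $p$, also enumerate the following data, from which we omit the index $p$:

* a template from Lemma 10;
* a designation of each block as "single" or "short";
* numbers $w_0,\dots,w_{2r}\in\{0,\dots,k\}$;
* a number $c_{j,\pi}\in\{0,\dots,m\}$ for each block $j$ and each integer sequence $\pi$ of length at most $r$ with entries between $-r$ and $r$.

For fixed $r$ and $s$, the number of choices is $2^{O(sn/\log r)}$ times a polynomial in $n$. For each choice we build an instance of Theorem 4.

**The formula.** The main variables are the characteristic vectors of the sets $X_{p,j}$. Write $U_j=X_{p,j}\setminus X_{p,j-1}$. We impose three groups of conditions.

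1. For each $p$, the sets $X_{p,j}$ are nested, are closed under predecessors, and satisfy $w(X_{p,j})=w_j$. The leaf, join and root conditions of a skeleton hold.

2. Each single block $U_j$ is a move. To express this, use variables for $D=U_j^+\cap U_j^-$ and for an auxiliary set $B\supseteq U_j^+\cup U_j^-\cup N[D]$. Require $|D|\le k/2$ and $|B\setminus D|\le k$.

3. For each short block $j$, use $\beta r$ *selector bits* per list $\mathcal L_{j,i}$ to choose a member of that list, repeating members if necessary. The choices define $A_j$ by (4). Also use one variable for each pair $(Y,\pi)$, where $Y\in\mathcal T_j$ is nonempty and $\pi$ is the profile of some schedule of $Y$. This variable says whether the pair is *chosen*. Require that:
   * $A_j$ and the sets $Y$ of the chosen pairs, counted with multiplicity, partition $U_j$;
   * no arc joins a chosen $Y$ to $U_j\setminus Y$, in either direction;
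   * exactly $c_{j,\pi}$ chosen pairs have profile $\pi$.

For fixed $r$ and $s$, the lists have total size $O(n)$, and there are $O(n)$ variables. Three conditions range over arcs or edges: closure under predecessors, the inclusion $N[D]\subseteq B$, and the isolation of the chosen sets. These are clauses of width at most three on the variables above.

Every other condition is checked by a circuit of size $O(n)$, using linear-size circuits for counting bits. Introducing a variable for each gate gives a 3-CNF $\psi$ with $O(n)$ variables, where the constant depends on $r$ and $s$.

**The tables.** Each short block $j$ has one table, whose variables are its selector bits. The table accepts if both of the following hold:

* $|A_j|\le m/r$;
* the profile of some schedule of $A_j$ can be interleaved with $c_{j,\pi}$ copies of each $\pi$ so that all partial sums are at most $k-w_{j-1}$.

We compute each entry by dynamic programming. A configuration records the subset of $A_j$ scheduled so far. It also records, for each $\pi$ and $i$, how many copies of $\pi$ have contributed exactly $i$ terms. This determines the current partial sum. A transition either advances one copy, or schedules one more move while keeping the scheduled subset closed under predecessors in $A_j$. Each entry takes time $4^{m/r}$ times a polynomial in $n$.

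**Correctness.** Suppose the formula and tables are satisfied for some enumerated choice. Then $X_{p,j-1}\leadsto X_{p,j}$ for every block. For single blocks this is condition 2. For short blocks it follows from condition 3, the table and Lemma 9. So a skeleton exists.

Conversely, suppose a skeleton with at most $s$ nodes exists. Cut its chains into blocks as above, and take templates that capture the resulting labellings. Each short block is partitioned into $A_j$ and components belonging to $\mathcal T_j$, with no arcs between the parts. Lemma 9 gives schedules for these parts. Choose each of these components together with the profile of its schedule, and let $c_{j,\pi}$ count those with profile $\pi$. Since the components have at most $r$ events, their profiles are among the enumerated sequences. With these numbers and the true weights $w_j$, the formula and all tables are satisfied.

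**Running time.** Put $N=7s\beta m$. By (3), the tables have at most $N$ variables in total. Each has at most $5\beta m/\sqrt r\le N/\sqrt r$ variables, and their variable sets are disjoint.

Let $Q=\lfloor\sqrt{\log r}\rfloor$. For large $r$ we have $Q\ge Q_0$ and $Q^{5Q}\le\sqrt r$, so Theorem 4 applies. The size of $\psi$ affects only the constant $L$, which does not enter the exponent.

Up to polynomial factors, the total time is $2^{T}$, where
$$T=O\Bigl(\frac{sn}{\log r}+\frac N{\sqrt r}+\frac mr+\frac N{Q^{1/4}}\Bigr)=O\Bigl(\frac{s\log\log r}{(\log r)^{1/8}}\;n\Bigr)$$
and the hidden constants are absolute. Since $s$ depends only on $\varepsilon$, we can choose $r$ so that $T\le\varepsilon n/2$. The total time is then $O(2^{\varepsilon n})$. ∎
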